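# Optimal Auto-Regressive Approximation of Non-stationary Time Series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a non-stationary time series whose covariance matrix is bounded below and whose covariances at lag $j$ are $O(j^{-\tau})$. Ding and Zhou approximated such a series by an auto-regressive (AR) process of order $b$ with error $O((\log b)^{\tau-1}b^{3/2-\tau})$, which vanishes for $\tau>3/2$. We determine the optimal order of the error for every $\tau>0$. It is $b^{1/2-\tau}$ for all $\tau>1/2$, including the long memory range, and it is attained by a process driven by the innovations of the series. For $\tau\le 1/2$ no uniform approximation is possible. For $1/2<\tau<3/2$ we also find the optimal order without the lower bound on the covariance matrix. Finally, we determine the worst-case cost of forecasting from the last $b$ observations. Here the threshold is $\tau=1$, and the critical exponent solves an explicit equation in the digamma function.

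## 1. Introduction

Classical prediction theory represents a regular stationary series as an auto-regression of infinite order, and Baxter's inequality [2] measures what is lost at a finite order $b$. Both results rest on the spectral density. For a non-stationary series one has to work directly with the covariance matrix.

Ding and Zhou [7] did this for series that are uniformly positive definite in covariance (UPDC) and have covariances $O(j^{-\tau})$ at lag $j$, with $\tau>1$. Using the decay of inverses of banded matrices [4], they bounded the $j$th prediction coefficient by $O((\log j/j)^{\tau-1})$. Their main result, [7, Theorem 2.5], has two parts. The *one-step* part says that the series satisfies an AR($b$) equation up to a remainder. The *global* part says that it stays close to an AR($b$) process driven by its own innovations. Both errors are $O((\log b)^{\tau-1}b^{3/2-\tau})$ in $L^2$.

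Krampe and Subba Rao [13] obtained the same coefficient decay for multivariate series, together with a Baxter inequality for $\tau>3/2$, and asked whether the decay rate can be improved. That rate reappears in [8], and the recent multivariate theory in [6] assumes geometric dependence. For stationary long memory models, Baxter-type results are known under specific structural conditions [11].

For $\tau>1$, better bounds are available from matrix analysis. By Jaffard's theorem [12, 10], an inverse matrix inherits the decay $j^{-\tau}$ without loss, and so do Cholesky factors [14]. We record the consequences in Proposition 2.4 and regard them as essentially known. That theory needs summable decay. It says nothing about $\tau\le1$, where the covariance matrices need not be uniformly bounded, and it gives no lower bounds.

This paper settles both parts of [7, Theorem 2.5] for all $\tau>0$. The worst-case errors have the following exact orders, with no logarithmic gaps.

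| | $\tau\le\frac12$ | $\frac12<\tau<1$ | $\tau=1$ | $\tau>1$ |
|---|---|---|---|---|
| global error (Theorem 2.5) | $1$ | $b^{1/2-\tau}$ | $b^{-1/2}$ | $b^{1/2-\tau}$ |
| one-step error (Theorem 3.1) | $1$ | $1$ | $b^{-\alpha}$ | $b^{1/2-\tau}$ |

The exponent $\alpha\in(0,1/2)$ is given by (3.1). Thus the two parts, which have the same bound in [7], have different thresholds. The global lower bound holds against every AR($b$) process, whatever its coefficients and driving noise.

Our second aim is to remove UPDC. For $1/2<\tau<3/2$, Theorem 2.7 gives the optimal global error uniformly in the UPDC constant $\kappa\ge0$. At $\kappa=0$ its order is $b^{1/4-\tau/2}$. For $\kappa=0$ and $\tau\ge3/2$ we prove that approximation is possible, but we do not determine its optimal order.

Section 2 treats global approximation and Section 3 treats forecasting. The proofs are in Appendix A, and Appendix B states the external results that we use.

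**Convention.** We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|_2$ for the $L^2$ norm of a random variable or vector. For matrices, $\|\cdot\|$ is the operator norm, $\|\cdot\|_{\rm HS}$ the Hilbert–Schmidt norm and $\|\cdot\|_\infty$ the largest absolute row sum. The submatrix of $L$ with rows $I$ and columns $J$ is $L_{IJ}$. Unless stated otherwise, $c,C>0$ and the constants in $\asymp$ depend only on the parameters $\tau,\kappa,K,V$ below. They never depend on $b$ or on the length $n$. Constants $c_\tau,C_\tau$ depend only on $\tau$. We put $s=\tau-1/2$.

## 2. Auto-regressive approximations

Let $x_1,\dots,x_n$ have means $\mu_i$ and covariance matrix $\Sigma=(\gamma_{ik})$. Fix $\tau,K>0$ and $V>\kappa$. We take $\kappa>0$, except in Section 2.2.

**Assumption 2.1 (UPDC).** The smallest eigenvalue of $\Sigma$ is at least $\kappa$.

**Assumption 2.2.** We have $\gamma_{ii}\le V$ for all $i$, and $|\gamma_{ik}|\le K|i-k|^{-\tau}$ for $i\ne k$.

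For $\tau>1$ these are the conditions of [7], where the variance bound is used implicitly. Let $\mathcal C$ be the class of all series, of any finite length, that satisfy both assumptions. Denote the best linear predictor of $x_i$ from its past, and the innovation, by
$$\widehat x_i=\mu_i+\sum_{j=1}^{i-1}\phi_{ij}(x_{i-j}-\mu_{i-j}),\qquad \epsilon_i=x_i-\widehat x_i .$$

**Definition 2.3.** A series $\{y_i\}$ is an *AR($b$) process driven by* $\{e_i\}$ if the $e_i$ are centered, square integrable and uncorrelated, and
$$y_i=a_{i0}+\sum_{j=1}^{\min(b,i-1)}a_{ij}y_{i-j}+e_i,\qquad 1\le i\le n,$$
for some deterministic coefficients $a_{ij}$.

The worst-case global error is
$$\mathcal A(b)=\sup_{x\in\mathcal C}\ \inf_y\ \max_i\|x_i-y_i\|_2 .$$
The infimum runs over all AR($b$) processes on the probability space of $x$ or an extension of it.

### 2.1. Approximation under UPDC

With short memory, it is enough to truncate the prediction coefficients, as in [7].

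**Proposition 2.4.** Let $\tau>1$ and $x\in\mathcal C$. Then $|\phi_{ij}|\le Cj^{-\tau}$. For $b\ge C$, the process defined by
$$y_i=\mu_i+\sum_{j=1}^{\min(b,i-1)}\phi_{ij}(y_{i-j}-\mu_{i-j})+\epsilon_i$$
satisfies $\max_i\|x_i-y_i\|_2\le Cb^{1/2-\tau}$.

For centered series this is the process of [7]. In general we adjust the intercept so that the means agree. Our main result shows that the rate persists down to $\tau=1/2$ and cannot be improved.

**Theorem 2.5.** Let $b\ge1$.

1. If $\tau>1/2$, then for every $x\in\mathcal C$ there is an AR($b$) process $y$, driven by the innovations $\{\epsilon_i\}$ of $x$, such that
$$\max_i\|x_i-y_i\|_2\le Cb^{1/2-\tau}.$$
2. For every $\tau>0$ there is an $x\in\mathcal C$ such that every AR($b$) process $y$ satisfies
$$\max_i\|x_i-y_i\|_2\ge c\min(1,b^{1/2-\tau}).$$

Consequently $\mathcal A(b)\asymp\min(1,b^{1/2-\tau})$ for all $\tau>0$.

**Remark 2.6.** For $1/2<\tau\le1$ our process $y$ is not obtained by truncation. It is simultaneously an AR($b$) process and a moving average of order $b$ in $\{\epsilon_i\}$. Its filter is therefore a banded matrix with a banded inverse, in the sense of Strang [15]. We claim no uniform bound on its AR coefficients. The next subsection gives an approximation with bounded coefficients, driven by a different white noise.

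### 2.2. Approximation without UPDC

**Theorem 2.7.** Let $1/2<\tau<3/2$ and $\kappa\ge0$. Put $\delta_b=Kb^{1/2-\tau}$ and suppose that $\delta_b\le V-\kappa$. Then
$$c_\tau\frac{\delta_b}{\sqrt{\kappa+\delta_b}}\le\mathcal A(b)\le C_\tau\frac{\delta_b}{\sqrt{\kappa+\delta_b}} .$$

The approximating process is explicit. If $\kappa\ge\delta_b$, its precision matrix is the entrywise product $T\circ\Sigma^{-1}$, where $T$ is a fixed positive semi-definite banded taper. It satisfies UPDC with the same $\kappa$, and its coefficients satisfy $\sum_{j\ge1}a_{ij}^2\le V/\kappa$. If $\kappa<\delta_b$, we first replace $\Sigma$ by $\Sigma+\delta_bI$. Smoothing a reciprocal with a positive kernel is a classical way to approximate a function by reciprocals of polynomials [5], and our construction is a matrix analogue of it.

The class $\mathcal C$ shrinks as $\tau$ grows. Hence Theorems 2.5 and 2.7 show that, with or without UPDC, $\mathcal A(b)\to0$ if and only if $\tau>1/2$.

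## 3. Applications to forecasting

Let $\widehat x_i^{\,b}$ be the best linear predictor of $x_i$ from its last $\min(b,i-1)$ predecessors, and put
$$\mathcal P(b)=\sup_{x\in\mathcal C}\max_i\|\widehat x_i-\widehat x_i^{\,b}\|_2 .$$
This is the smallest remainder $r_i$ that can be guaranteed in a representation $x_i=a_{i0}+\sum_{j\le b}a_{ij}x_{i-j}+\epsilon_i+r_i$. Its square is the worst-case increase in mean squared error (MSE) caused by using only $b$ lags.

For $0\le a<1/2$ define
$$\Psi(a)=\int_0^\infty\frac{\cosh(av)-1}{\sinh(v/2)}\,dv=2\psi(\tfrac12)-\psi(\tfrac12+a)-\psi(\tfrac12-a),$$
where $\psi$ is the digamma function. The function $\Psi$ increases continuously from $0$ to $\infty$. So there is a unique $\alpha\in(0,1/2)$ with
$$\Psi(\alpha)=\kappa/K. \tag{3.1}$$

**Theorem 3.1.** For $b\ge1$,
$$\mathcal P(b)\asymp\begin{cases}b^{1/2-\tau},&\tau>1,\\ b^{-\alpha},&\tau=1,\\ 1,&0<\tau<1.\end{cases}$$
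For $\tau=1$, the upper bound is attained by the predictor with coefficients $(1-j/b)_+\phi_{ij}$.

**Remark 3.2.** The exponent $\alpha$ does not depend on $V$. For example, $\alpha=1/4$ when $\kappa/K=\log4$. By UPDC, the coefficient vectors of $\widehat x_i$ and $\widehat x_i^{\,b}$ are within Euclidean distance $\kappa^{-1/2}\mathcal P(b)$. This is a Baxter inequality for all $\tau\ge1$. Our lower bounds use non-stationary series, and we make no claim about the stationary subclass.

We next consider locally stationary arrays $\{x_{i,n}\}_{i\le n}\in\mathcal C$. As in [7], suppose there are functions $\gamma$ and $\mu$ such that, for all $t\in[0,1]$,
$$|\operatorname{Cov}(x_{i,n},x_{k,n})-\gamma(t,|i-k|)|\le K'\Big(\big|t-\tfrac in\big|+\tfrac{1+|i-k|}{n}\Big),\qquad |\mathbb Ex_{i,n}-\mu(t)|\le K'\big|t-\tfrac in\big|. \tag{3.2}$$
Let $\phi_1(t),\dots,\phi_b(t)$ be the Yule–Walker coefficients of order $b$ for $\gamma(t,\cdot)$. With $t=i/n$, put $\widetilde x_i=\mu(t)+\sum_{j\le b}\phi_j(t)(x_{i-j}-\mu(t))$.

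**Corollary 3.3.** If $\tau>1$ and (3.2) holds, then for $b<i\le n$,
$$\mathbb E(x_i-\widetilde x_i)^2-\mathbb E(x_i-\widehat x_i)^2\le C\big(b^{1-2\tau}+b^3/n^2\big),$$
where $C$ also depends on $K'$.

For $b\asymp n^{1/(\tau+1)}$, the excess MSE is $o(1)$ when $\tau>1$ and $o(1/n)$ when $\tau>2$. The corresponding conditions given after [7, Theorem 4.2] are $\tau>3.5$ and $\tau>6$.

## Appendix A. Technical proofs

For $\kappa>0$, put $\sigma_i=\|\epsilon_i\|_2$ and $\eta_i=\epsilon_i/\sigma_i$. Then $x-\mu=L\eta$, where $L$ is the lower triangular Cholesky factor of $\Sigma$. Its inverse $A=L^{-1}$ has entries $A_{ii}=1/\sigma_i$ and $A_{i,i-j}=-\phi_{ij}/\sigma_i$. We have
$$L=\Sigma A^\top,\qquad \|A\|\le\kappa^{-1/2},\qquad |L_{i\cdot}|^2\le V,$$
and $(L_{MM})^{-1}=A_{MM}$ for every interval $M$.

**Lemma A.1.** Let $\tau>1/2$ and $r>0$. Then
$$\sum_{k\le i-r}L_{ik}^2\le C_\tau K^2\kappa^{-1}r^{-2s}. \tag{A.1}$$
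If also $\tau<3/2$, then
$$\sum_k\min\Big(1,\frac{|i-k|}{r}\Big)^2L_{ik}^2\le C_\tau K^2\kappa^{-1}r^{-2s}. \tag{A.2}$$

*Proof.* The left side of (A.1) is the variance of the linear projection of $x_i$ on $\{x_k:k\le i-r\}$. By UPDC it is at most $\kappa^{-1}\sum_{k\le i-r}\gamma_{ik}^2$, which gives (A.1). For (A.2), write $\min(1,j/r)^2=2r^{-2}\int_0^rt\,\mathbf 1(t\le j)\,dt$, apply (A.1) and use $s<1$. ∎

### A.1. Proofs for Section 2

**Proof of Proposition 2.4.** Let $\Sigma_i$ be the leading $i\times i$ block of $\Sigma$. Then $A_{ik}=\sigma_i(\Sigma_i^{-1})_{ik}$ for $k\le i$. Lemma B.1 gives $|A_{ik}|\le C(1+|i-k|)^{-\tau}$. Hence $|\phi_{ij}|\le Cj^{-\tau}$ and $\|L\|_\infty\le\|\Sigma\|_\infty\|A^\top\|_\infty\le C$.

Write $A=\widetilde A+R$, where $R$ contains the entries with $i-k>b$. Then $\|R\|_\infty\le Cb^{1-\tau}$. So for $b\ge C$, the matrix $\widetilde A^{-1}=(I-LR)^{-1}L$ satisfies $\|\widetilde A^{-1}\|_\infty\le C$. Since $y-\mu=\widetilde A^{-1}\eta$, we have $y-x=\widetilde A^{-1}R(x-\mu)$. Each entry of $R(x-\mu)$ has $L^2$ norm at most $\|\Sigma\|^{1/2}\max_k|R_{k\cdot}|\le Cb^{-s}$. ∎

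For $\tau\le1$ we perturb $L$ rather than $A$. Within each block of time, we let the influence of the previous block fade out linearly. This creates a commutator error, which may be large when $\tau<1$. To cancel it, we write a faint, evenly spread copy of that influence into the start of the block, where later rows can read it.

**Proof of Theorem 2.5(1).** The process $y_i=\mu_i+\epsilon_i$ has error at most $\sqrt V$. This handles bounded $b$, and also gives $\mathcal A(b)\le\sqrt V$ for every $\tau$. By Proposition 2.4 it remains to treat $1/2<\tau\le1$ and $b\ge6$.

Put $m=\lfloor b/6\rfloor$. By appending independent variables of variance $\kappa$, we may assume that $3m$ divides $n$. They can be discarded afterwards, because the construction is lower triangular. Split time into blocks of length $3m$, and each block $M$ into consecutive thirds $Q,Q',H$. Let $H^-$ be the last third of the preceding block, and set
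$$D=L_{MM},\qquad Y=L_{MH^-}.$$

*Claim.* For each block after the first, there are a lower triangular matrix $\widetilde D$ with the same diagonal as $D$, and a matrix $E$ indexed by $M\times H^-$, such that:

- the rows of $E$ indexed by $H$ vanish;
- every row of $\widetilde D-D$ and of $\widetilde DE-Y$ has norm at most $Cm^{-s}$.

*Step 1: the claim implies the theorem.* Let $\mathbf D$ be block diagonal with blocks $\widetilde D$, taking $\widetilde D=D$ on the first block. Let $\mathbf N$ have the blocks $E$ in the positions $M\times H^-$ and zeros elsewhere. The nonzero columns of $\mathbf N$ lie in last thirds, and its rows there vanish. Hence $\mathbf N^2=0$, and
$$\widetilde L=\mathbf D(I+\mathbf N)\qquad\text{has inverse}\qquad\widetilde L^{-1}=(I-\mathbf N)\mathbf D^{-1}.$$
Both matrices are lower triangular and block bidiagonal, so their bandwidth is less than $6m\le b$. The diagonal of $\widetilde L^{-1}$ is $(1/\sigma_i)$. Thus $y=\mu+\widetilde L\eta$ is an AR($b$) process driven by $\sigma_i\eta_i=\epsilon_i$.

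Moreover, $\|x_i-y_i\|_2=|L_{i\cdot}-\widetilde L_{i\cdot}|$. The columns in $M\cup H^-$ contribute $O(m^{-s})$ by the claim. The earlier columns contribute $O(m^{-s})$ by (A.1).

*Step 2: the cutoff.* Let $\chi_i$ equal $1$ on $Q$, equal $1-t/m$ at the $t$th point of $Q'$, and equal $0$ on $H$. Put
$$X=\operatorname{diag}(\chi_i),\qquad G=DX-XD,\qquad Z=D^{-1}Y.$$
Then
$$DXZ=XY+GZ,\qquad |Zw|\le\kappa^{-1/2}|Yw|\quad\text{for all }w. \tag{A.3}$$
Since $G_{ik}=L_{ik}(\chi_k-\chi_i)$, the rows of $G$ indexed by $Q$ vanish. By (A.2), all rows of $G$ have norm $O(m^{-s})$. By (A.1), the $t$th row of $Y$ has norm $O(t^{-s})$. Hence all rows of $XY-Y$ have norm $O(m^{-s})$.

*Step 3: the case $\tau=1$.* Let $P$ be the set of times before $M$. Then $Y=\Sigma_{MP}(A_{H^-P})^\top$, and Hilbert's inequality gives $\|\Sigma_{MP}\|\le\pi K$. So $\|Z\|\le\pi K/\kappa$. By (A.3), the claim holds with $\widetilde D=D$ and $E=XZ$.

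*Step 4: the case $\tau<1$.* Here
$$\|Y\|_{\rm HS}^2\le C\sum_{t\le3m}t^{-2s}\le Cm^{2-2\tau},\qquad \|Y\|^2\le\|\Sigma_{MM}\|\le Cm^{1-\tau}. \tag{A.4}$$
Let $S=(Y^\top Y)^{1/2}$ and let $U$ be an $m\times m$ orthogonal matrix. Define $F$, indexed by $M\times H^-$, to equal $2\kappa^{-1/2}US$ on the rows $Q$ and zero elsewhere.

If $U$ is Haar distributed, then $|(DF)_{i\cdot}|$ has the law of $2\kappa^{-1/2}|D_{iQ}|\,|S\omega|$, with $\omega$ uniform on the unit sphere. The function $\omega\mapsto|S\omega|$ is $\|Y\|$-Lipschitz and has mean at most $\|Y\|_{\rm HS}/\sqrt m$. By Lemma B.2 and a union bound over the $3m$ rows, we can fix $U$ so that
$$\max_i|(DF)_{i\cdot}|\le \frac{C}{\sqrt m}\Big(\|Y\|_{\rm HS}+\|Y\|\sqrt{\log 2m}\Big)\le Cm^{-s}.$$
The last inequality uses (A.4) and $\tau<1$.

Set $E=XZ+F$. Its rows in $H$ vanish. For every $w$, (A.3) gives
$$|(Ew)_Q|\ge2\kappa^{-1/2}|Yw|-|Zw|\ge|Zw|.$$
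Therefore $(Ew)_Q\mapsto Zw$ is a well-defined linear contraction. Extend it by zero on the orthogonal complement of its domain. This gives a matrix $W$, indexed by $M\times M$, with $\|W\|\le1$ and $Z=WE$, whose nonzero columns lie in $Q$.

Put $\widetilde D=D-GW$. The nonzero entries of $GW$ have rows outside $Q$ and columns in $Q$, so $GW$ is strictly lower triangular. Its rows have norm $O(m^{-s})$. Finally, by (A.3),
$$\widetilde DE-Y=DXZ+DF-GZ-Y=(XY-Y)+DF,$$
whose rows have norm $O(m^{-s})$. This proves the claim. ∎

The lower bound uses the fact that an AR($b$) process passes at most $b$ linear statistics from its past to its future.

**Proof of Theorem 2.5(2).** Let $N\in[2b,4b)$ be a power of two. Let $O$ be an $N\times N$ orthogonal matrix with entries $\pm N^{-1/2}$, that is, a normalized Hadamard matrix. Take $n=2N$ and
$$\Sigma=\begin{pmatrix}\lambda I&\theta O\\ \theta O^\top&\lambda I\end{pmatrix},\qquad \theta=\min\{V-\kappa,\,2^{-\tau}KN^{-s}\},\qquad\lambda=\kappa+\theta. \tag{A.5}$$
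The eigenvalues of $\Sigma$ are $\lambda\pm\theta$, and its off-diagonal entries have modulus at most $K(2N)^{-\tau}$. So $x\in\mathcal C$.

Write $x',x''$ for the two halves of $x$, and similarly for an AR($b$) process $y$. The vector $y''$ is an affine function of the last $b$ entries of $y'$ and of noise uncorrelated with $y'$. Hence $\operatorname{Cov}(y',y'')$ has rank at most $b$. Its distance from $\theta O$ in nuclear norm is therefore at least $(N-b)\theta\ge N\theta/2$.

Let $\Delta=\max_i\|x_i-y_i\|_2$. The nuclear norm of $\operatorname{Cov}(\xi,\zeta)$ is at most $\|\xi-\mathbb E\xi\|_2\|\zeta-\mathbb E\zeta\|_2$. Applying this to
$$\theta O-\operatorname{Cov}(y',y'')=\operatorname{Cov}(x'-y',x'')+\operatorname{Cov}(y',x''-y'')$$
gives $\theta/2\le\Delta(2\sqrt\lambda+\Delta)$. Since $\theta\le\lambda$,
$$\Delta\ge\sqrt{\lambda+\theta/2}-\sqrt\lambda\ge\frac{\theta}{5\sqrt{\kappa+\theta}}. \tag{A.6}$$
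This proves the assertion. ∎

For Theorem 2.7, we realize the tapered precision matrix as the covariance of a random vector, and then project on that vector.

**Proof of Theorem 2.7.** The bound (A.6) also holds for $\kappa=0$. When $\delta_b\le V-\kappa$, we have $c_\tau\delta_b\le\theta\le\delta_b$ in (A.5). This gives the lower bound.

For the upper bound, first suppose $\kappa>0$. Let $\mathbf e_0,\mathbf e_1,\dots$ be orthonormal vectors in a Euclidean space of large enough dimension. Write $2i/b=l+u$ with $l$ an integer and $0\le u<1$, and define the unit vectors
$$\chi_i=\cos(\pi u/2)\,\mathbf e_l+\sin(\pi u/2)\,\mathbf e_{l+1}.$$
Then $|\chi_i-\chi_k|\le\pi\min(1,|i-k|/b)$, and $T_{ik}=\langle\chi_i,\chi_k\rangle$ vanishes for $|i-k|\ge b$. By the Schur product theorem, $\Omega=T\circ\Sigma^{-1}$ is positive definite and $\Omega\le\kappa^{-1}I$.

Let $g_k$ be independent standard normal vectors, independent of $x$, and put $\zeta_k=\chi_k\eta_k+(I-\chi_k\chi_k^\top)g_k$. The $\zeta_k$ are uncorrelated, have identity covariance and satisfy $\langle\chi_k,\zeta_k\rangle=\eta_k$. Define
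$$z_i=\sum_kL_{ik}\langle\chi_i,\zeta_k\rangle,\qquad \xi_j=\sum_kA_{kj}\langle\chi_j,\zeta_k\rangle .$$
Then $\operatorname{Cov}(\xi)=\Omega$ and $\operatorname{Cov}(z,\xi)=T\circ(LA)=I$. So the projection of $z$ on the span of $\xi$ is $\Omega^{-1}\xi$.

Put $y=\mu+\Omega^{-1}\xi$. Its precision matrix $\Omega$ is banded, and triangular factorization preserves the band. Hence $y$ is an AR($b$) process. Also $\operatorname{Cov}(y)\ge\kappa I$ and $\operatorname{Var}(y_i)\le\operatorname{Var}(z_i)=\gamma_{ii}$, which gives the coefficient bound stated after the theorem.

By (A.2),
$$\|x_i-\mu_i-z_i\|_2^2=\sum_kL_{ik}^2|\chi_i-\chi_k|^2\le C_\tau\delta_b^2/\kappa .$$
Next, $y_i-\mu_i$ is at least as close to $z_i$ as $\sum_j\gamma_{ij}\xi_j$ is. Using $L_{ik}=\sum_j\gamma_{ij}A_{kj}$ and $\|A\|^2\le1/\kappa$, we get
$$\|z_i-(y_i-\mu_i)\|_2^2\le\sum_k\Big|\sum_jA_{kj}\gamma_{ij}(\chi_i-\chi_j)\Big|^2\le\frac1\kappa\sum_j\gamma_{ij}^2|\chi_i-\chi_j|^2\le C_\tau\delta_b^2/\kappa .$$
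Thus $\max_i\|x_i-y_i\|_2\le C_\tau\delta_b/\sqrt\kappa$, with no dependence on $V$. This suffices when $\kappa\ge\delta_b$.

If $0\le\kappa<\delta_b$, add independent white noise of variance $\delta_b$ to $x$ and apply the bound just proved. The total error is at most $C_\tau\sqrt{\delta_b}$. ∎

### A.2. Proofs for Section 3

**Proof of Theorem 3.1 for $\tau>1$.** Proposition 2.4 gives $\mathcal P(b)^2\le C\sum_{j>b}j^{-2\tau}\le Cb^{-2s}$, since $\|\Sigma\|\le C$. For the series (A.5),
$$\|\widehat x_{N+1}-\widehat x^{\,b}_{N+1}\|_2^2=\frac{\theta^2(N-b)}{\lambda N}\ge cb^{-2s}.\qquad∎$$

For $\tau=1$ we use a weighted energy estimate of the type due to Combes and Thomas [3] and Agmon [1]. The kernel $1/|t-t'|$ is scale invariant, so power weights give the exact exponent. Stopping the weight at a finite level avoids a logarithmic loss.

**Proof of the upper bound for $\tau=1$.** Fix $i$ and index by lags. Put $S_{jk}=\gamma_{i-j,i-k}$ for $0\le j,k<i$. Let $u_0=1$, $u_j=-\phi_{ij}$ for $1\le j<i$, and $u_j=0$ for $j\ge i$. Then $(Su)_j=\sigma_i^2\mathbf 1(j=0)$ and $\kappa|u|^2\le V$.

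For any real sequence $w$, let $wu$ be the entrywise product. Expanding $(w_j-w_k)^2$ gives
$$(wu)^\top S(wu)=\sigma_i^2w_0^2-\frac12\sum_{j,k}S_{jk}(w_j-w_k)^2u_ju_k\le Vw_0^2+\frac K2\sum_{j\ne k}\frac{(w_j-w_k)^2}{|j-k|}|u_ju_k|. \tag{A.7}$$

*Step 1: the tail of $u$.* Let $R\ge1$ be an integer, and put
$$\rho(t)=\min(t,R)^\alpha,\qquad w_j=\int_j^{j+1}\rho,\qquad f(t)=\rho(t)|u_{\lfloor t\rfloor}|.$$
The oscillation of $\rho$ on a unit interval is at most $1$, so $\int_0^\infty f^2\le|wu|^2+|u|^2$. For $j\ne k$, the Cauchy–Schwarz inequality gives
$$\frac{(w_j-w_k)^2}{|j-k|}\le\int_j^{j+1}\!\!\int_k^{k+1}\frac{(\rho(t)-\rho(t'))^2}{|t-t'|}\,dt'dt .$$
Combining these facts with (A.7) and $S\ge\kappa I$, we obtain
$$\kappa\int f^2\le2V+K\iint\frac{\cosh\log(\rho(t)/\rho(t'))-1}{|t-t'|}f(t)f(t')\,dt'dt .$$
Use $2f(t)f(t')\le f(t)^2\sqrt{t/t'}+f(t')^2\sqrt{t'/t}$ and substitute $t'=te^v$. The double integral is then at most $\int f^2\Theta$, where
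$$\Theta(t)=\int_{-\infty}^\infty\frac{\cosh\log(\rho(te^v)/\rho(t))-1}{2|\sinh(v/2)|}\,dv .$$
Since $|\log(\rho(te^v)/\rho(t))|\le\alpha|v|$, we have $\Theta\le\Psi(\alpha)=\kappa/K$. For $t\ge R$ only $v<0$ contributes, so there $\Theta\le\kappa/(2K)$. It follows that $\frac\kappa2\int_R^\infty f^2\le2V$, that is,
$$\sum_{j\ge R}u_j^2\le4V\kappa^{-1}R^{-2\alpha}.$$
The Cauchy–Schwarz inequality on dyadic intervals now gives
$$\sum_{j\le R}|u_j|\le CR^{1/2-\alpha},\qquad\sum_{j\ge R}\frac{|u_j|}j\le CR^{-1/2-\alpha}. \tag{A.8}$$

*Step 2: the tapered predictor.* Now take $w_j=\min(1,j/b)$. The left side of (A.7) is the squared $L^2$ distance between $\widehat x_i$ and the predictor with coefficients $(1-j/b)_+\phi_{ij}$. For $k<j$, the ratio $(w_j-w_k)^2/(j-k)$ vanishes unless $k<b$. It is at most $1/b$ always, and at most $2/j$ when $j>2b$. By (A.7) and (A.8), the squared distance is at most
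$$K\sum_{k<b}|u_k|\Big(\frac1b\sum_{j\le2b}|u_j|+2\sum_{j>2b}\frac{|u_j|}j\Big)\le Cb^{-2\alpha}.\qquad∎$$

The two remaining lower bounds share one construction. Since $\mathcal P$ is non-increasing, it suffices to prove them for large $b$.

Let $0<\tau\le1$. Let $\Gamma\ge\kappa I$ be a finite symmetric matrix indexed by the lags $1,2,\dots$, with
$$\Gamma_{jj}\le\frac{\kappa+V}2,\qquad -K\le|j-k|^\tau\,\Gamma_{jk}\le\frac K2\quad(j\ne k). \tag{A.9}$$
Let $v$ have entries in $[0,1]$ and support in $[1,j_1]$, and put $\varepsilon=\frac12\min\{Kj_1^{-\tau},V-\kappa\}$. Then
$$\begin{pmatrix}\kappa&0\\0&\Gamma\end{pmatrix}+\varepsilon\binom1v\binom1v^{\!\top}$$
is the covariance matrix, in reverse time order, of a series in $\mathcal C$. By the Sherman–Morrison formula, the prediction coefficients and the MSE for its last entry are
$$\phi=\frac{\varepsilon\,\Gamma^{-1}v}{1+\varepsilon z},\qquad \kappa+\frac{\varepsilon}{1+\varepsilon z},\qquad\text{where }\ \frac1z=\frac1{v^\top\Gamma^{-1}v}=\min_{v^\top f=1}f^\top\Gamma f. \tag{A.10}$$
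For prediction from $b\ge j_1$ lags, $z$ is replaced by $z_b$, defined by restricting $f$ to the lags $1,\dots,b$.

**Proof of Theorem 3.1 for $\tau<1$.** Clearly $\mathcal P(b)\le\sqrt V$. For the lower bound, put $a=2^{(1-\tau)/4}\in(1,\sqrt2)$ and $v_k=2^{-k/2}\mathbf 1_{[2^k,2^{k+1})}$. Let $k_0$ be chosen below, and suppose $2^{k_0+1}\le b<2^J$. On the lags below $2^{J+1}$, define
$$\Gamma=\kappa I+c_0\sum_{k=k_0}^{J-1}a^{4k}(v_k-av_{k+1})(v_k-av_{k+1})^\top,\qquad c_0=\min\Big\{\frac K{12},\frac{V-\kappa}4\Big\}.$$
The $k$th summand is supported on an interval of length $3\cdot2^k$, and its entries have modulus at most $2^{-k\tau}$. Each entry of $\Gamma$ involves at most two summands. So (A.9) holds. Take $v=v_{k_0}$ and $j_1=2^{k_0+1}$.

The test vector $f=\sum_{k=k_0}^Ja^{k_0-k}v_k$ is annihilated by every summand. Hence $z\ge z_0:=(1-a^{-2})/\kappa$.

Now let $f$ be supported on $[1,b]$ with $v^\top f=1$, and put $f_k=v_k^\top f$. Then $f_J=0$, so $\sum_{k=k_0}^{J-1}a^k(f_k-af_{k+1})=a^{k_0}$. The Cauchy–Schwarz inequality gives
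$$f^\top\Gamma f\ge c_0\sum_{k=k_0}^{J-1}a^{4k}(f_k-af_{k+1})^2\ge c_0(1-a^{-2})a^{4k_0}.$$
Choose $k_0$, independently of $b$, so that the right side is at least $2/z_0$. Then $z_b\le z_0/2$, and (A.10) gives
$$\mathcal P(b)^2\ge\frac{\varepsilon}{1+\varepsilon z_0/2}-\frac{\varepsilon}{1+\varepsilon z_0}>0.\qquad∎$$

For $\tau=1$, equality in the upper bound suggests covariances close to $-K/|j-k|$ and coefficients close to $j^{-1/2-\alpha}$. A ground state representation, familiar from fractional Hardy inequalities [9], makes such a matrix positive, but at the price of an unbounded diagonal. We avoid this by spreading the diagonal over many dyadic scales.

**Proof of the lower bound for $\tau=1$.**

*Step 1: the matrix.* Let $\vartheta\in(0,1/4]$ be a small absolute constant, and let $j_0=2^{r_0}$ be large. For each $r\ge r_0$, split $[2^r,2^{r+1})$ into *cells* of length $2^{\lceil(1-\vartheta)r\rceil}$. Let $\bar j$ be the left endpoint and $\ell_j$ the length of the cell containing $j$. Then $j/2\le\bar j\le j$ and $\frac12j^{1-\vartheta}\le\ell_j\le2j^{1-\vartheta}$.

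Put $J_{jk}=0$ if $j$ and $k$ lie in the same cell. Otherwise put
$$J_{jk}=\frac K{|\bar j-\bar k|+\ell_j+\ell_k}\le\frac K{\max(|j-k|,\ell_j)} .$$
We work on $[j_0,N)$, where $N$ is a large power of two. Let $p_j=\bar j^{-1/2}$, $d_j=\sum_{j_0\le k<N}J_{jk}p_k/p_j$ and $\Lambda=\operatorname{diag}(d_j)$. Then
$$f^\top(\Lambda-J)f=\frac12\sum_{j,k}J_{jk}p_jp_k\Big(\frac{f_j}{p_j}-\frac{f_k}{p_k}\Big)^2\ge0. \tag{A.11}$$
The numbers $d_j$ are constant on cells. Splitting the sum at $k=j/2$ and $k=2j$ gives $d_j\le C_0K(1+\vartheta\log j)$, where $C_0$ is absolute.

On a cell $I$ of length $2^h$, let $\Pi_q$ be the orthogonal projection that averages over dyadic subintervals of length $2^q$. With $d_I$ the value of $d_j$ on $I$, set
$$B_I=\frac{d_I}{\lfloor h/2\rfloor+1}\sum_{q=\lceil h/2\rceil}^h\Pi_q .$$
For $j\in I$ we have $\lfloor h/2\rfloor+1\ge\frac14\log j$. So we can fix $\vartheta$ small and $r_0$ large to make the prefactor at most $K/4$. The off-diagonal entries of $B_I$ then lie between $0$ and
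$$\frac K4\sum_{q:\,2^q>|j-k|}2^{-q}\le\frac K{2|j-k|}.$$
The diagonal entries are at most $K2^{-h/2}$, which is at most $(V-\kappa)/2$ for large $r_0$.

Let $B$ be block diagonal with blocks $B_I$. Define $\Gamma=\kappa I+B-J$ on $[j_0,N)$, and extend it by $\kappa I$ to the lags below $j_0$. Then (A.9) holds. Let $\Pi$ be the projection on vectors that are constant on cells. We have $B\ge\Pi\Lambda\Pi$ and $J=\Pi J\Pi$, so (A.11) gives $\Gamma\ge\kappa I$.

The matrix $\Gamma_0=\kappa I+\Lambda-J$ preserves the range of $\Pi$ and agrees with $\Gamma$ there. It is positive definite with nonpositive off-diagonal entries. Hence $\Gamma_0^{-1}$ has nonnegative entries.

*Step 2: a Riemann sum.* For $0<a<1/2$, put $\nu(a)=\vartheta(1/2-a)/4$. We claim that, as $j\to\infty$,
$$T_j(a):=\sum_{k\ge j_0}J_{jk}\,\bar k^{-1/2}(\bar k^{-a}-\bar j^{-a})=Kj^{-1/2-a}\big(\Psi(a)+O(j^{-\nu(a)})\big). \tag{A.12}$$
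Let $g(t)=t^{-1/2}(t^{-a}-1)/|t-1|$. The substitution $t=e^v$ gives $\int_0^\infty g=\Psi(a)$. Also $|g(t)|\le C\min(t^{-1/2-a},t^{-3/2})$, and $tg'(t)/g(t)$ is bounded on $(0,1)\cup(1,\infty)$. Each nonzero term of $T_j(a)$ equals
$$K\bar j^{-3/2-a}\,g(\bar k/\bar j)\,\frac{|\bar j-\bar k|}{|\bar j-\bar k|+\ell_j+\ell_k}.$$

Put $\delta=j^{-\vartheta/4}$. Consider first the indices with $k/j<\delta$, $k/j>1/\delta$ or $|k/j-1|<\delta$. By the bound on $|g|$, they contribute $O(j^{-1/2-a}\delta^{1/2-a})$. The corresponding part of $\int|g|$ is $O(\delta^{1/2-a})$.

For all other $k$, we have $k\ge j_0$ once $j$ is large. Moreover, $\ell_j/j$ and $\ell_k/k$ are $O(\delta^2)$, and $(\ell_j+\ell_k)/|j-k|=O(\delta)$. Each such term is therefore $(1+O(\delta))Kj^{-1/2-a}\int_{k/j}^{(k+1)/j}g$. Summing proves (A.12).

*Step 3: comparison.* Fix $\beta\in(\alpha,\alpha+\nu(\alpha))$, and put $f_j=\bar j^{-1/2-\alpha}+\bar j^{-1/2-\beta}$. For $j<N$, the terms of $T_j$ with $k\ge N$ are negative. Hence
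$$(\Gamma_0f)_j\le\kappa f_j-T_j(\alpha)-T_j(\beta).$$
By (3.1) and (A.12), the right side equals $(\kappa-K\Psi(\beta)+o(1))j^{-1/2-\beta}$. Since $K\Psi(\beta)>\kappa$, it is negative for all $j\ge j_1$, where $j_1>j_0$ is a power of two that does not depend on $N$.

Take $N\ge\max(j_1,4b)$ and $v=\mathbf 1_{[j_0,j_1)}$. Then $\Gamma_0f\le Cv$ entrywise, so $\Gamma^{-1}v=\Gamma_0^{-1}v\ge f/C$. Since $z\le j_1/\kappa$, (A.10) gives $\phi_j\ge cj^{-1/2-\alpha}$ for $j_0\le j<N$. By UPDC, for $b\ge j_0$,
$$\mathcal P(b)^2\ge\kappa\sum_{b<j<N}\phi_j^2\ge cb^{-2\alpha}.\qquad∎$$

**Proof of Corollary 3.3.** Letting $n\to\infty$ in (3.2) shows that finite stationary series with autocovariance $\gamma(t,\cdot)$ belong to $\mathcal C$. Proposition 2.4 then gives $\sum_j|\phi_j(t)|\le C$.

With $t=i/n$, the Yule–Walker systems of order $b$ for $x_i$ and for $\gamma(t,\cdot)$ differ entrywise by $O(b/n)$. So $(\phi_j(t))_{j\le b}$ solves the first system up to a residual of Euclidean norm $O(b^{3/2}/n)$. By UPDC, the two solutions differ by $O(b^{3/2}/n)$. Replacing the means by $\mu(t)$ costs $O(b/n)$. Since $\|\Sigma\|\le C$, we get $\|\widehat x_i^{\,b}-\widetilde x_i\|_2\le Cb^{3/2}/n$. The excess MSE equals $\|\widehat x_i-\widetilde x_i\|_2^2$, and Theorem 3.1 completes the proof. ∎

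## Appendix B. Auxiliary lemmas

The first lemma is Jaffard's theorem [12] in the quantitative form of [10, Theorem 1.2]. It applies to finite matrices after extending them by the identity.

**Lemma B.1.** Let $\tau>1$, and let $M$ be a matrix that is invertible on $\ell^2(\mathbb Z)$. Suppose $|M_{ik}|\le K_1(1+|i-k|)^{-\tau}$ and $\|M^{-1}\|\le K_2$. Then $|(M^{-1})_{ik}|\le C(1+|i-k|)^{-\tau}$, where $C$ depends only on $\tau,K_1,K_2$.

The second is Lévy's concentration inequality; see [16, Theorem 5.1.4].

**Lemma B.2.** Let $\omega$ be uniform on the unit sphere of $\mathbb R^m$, and let $f$ be $1$-Lipschitz. Then, for $t>0$ and an absolute constant $c>0$,
$$\mathbb P\big(f(\omega)-\mathbb Ef(\omega)>t/\sqrt m\big)\le2e^{-ct^2}.$$
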